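\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{remark}{\vspace{4pt}\noindent\textbf{Remark.}}{\vspace{4pt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\mY}{\mathfrak{Y}}
\newcommand{\mU}{\mathfrak{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Spf}{\mathrm{Spf}\,}
\newcommand{\Tr}{\mathrm{Tr}}
\numberwithin{equation}{section}

\begin{document}
\title[A trace formula with wild ramification]{A trace formula for rigid varieties with arbitrary wild ramification}
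\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a trace formula for smooth rigid varieties over a complete discretely valued field of positive residue characteristic, with no tameness condition and no assumption on resolution of singularities. It expresses the trace of tame monodromy as the Euler characteristic of the Serre invariant of a space of points over towers of totally wildly ramified extensions. We treat all smooth quasi-compact rigid varieties and, by exhaustion, the generic fibers of all generically smooth special formal schemes. In particular, a non-zero trace forces the existence of a point whose degree is a power of the residue characteristic.
\end{abstract}

\section{Introduction}
Let $R$ be a complete discrete valuation ring with fraction field $K$ and algebraically closed residue field $k$ of characteristic $p>0$. We choose a uniformizer $\pi$, a prime $\ell\neq p$, and a topological generator $\varphi$ of the Galois group of the tame closure $K^t$ of $K$. For a rigid $K$-variety $X$, we write $H(\overline X)$ for the graded $\ell$-adic cohomology of $X\widehat\times_K\widehat{K^t}$.

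Let $X$ be the generic fiber of a generically smooth special formal $R$-scheme $\X$. Extending work with Sebag \cite{NS}, Nicaise proved in \cite[6.4]{Ni09} that the motivic Serre invariant $S(X)$ satisfies
\begin{equation}\label{classical}
\chi_{top}(S(X))=\Tr(\varphi\,|\,H(\overline X)),
\end{equation}
provided that $\X$ has a resolution whose special fiber is a strict normal crossings divisor with multiplicities prime to $p$. At the end of \cite[\S6]{Ni09} he asked for an intrinsic tameness condition, and for a proof that avoids resolution. Since then, \eqref{classical} has been established for most cohomologically tame curves \cite{Ni11}, for tamely ramified semi-abelian varieties \cite{HN}, and for proper varieties with logarithmic good reduction \cite{Sm}. Its error term was computed on a normal crossings model in \cite{Ni13}. Hrushovski and Loeser \cite{HL} found a proof without resolution in residue characteristic zero. When $p>0$, each of these results assumes either tameness or the existence of a good model.

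The aim of this paper is to prove a trace formula which assumes neither. The left hand side of \eqref{classical} has to change: if $X=\mathrm{Sp}\,M$, with $M/K$ separable of degree $p$, then \eqref{classical} reads $0=1$. Tame cohomology does not distinguish $K$ from its extensions of $p$-power degree, so points over these extensions should be counted too. The extensions vary in families, which we parametrize by Eisenstein polynomials.

Suppose that $X$ is quasi-compact, with \'etale coordinates $x_1,\dots,x_n$ bounded by $1$. For a tuple $\bN=(N_1,\dots,N_{n+1})$ of powers of $p$, we construct a smooth quasi-compact rigid variety $X[\bN]$ whose $K$-points are the following data: a tower
$$K=L_0\subset L_1\subset\dots\subset L_{n+1},\qquad [L_i:L_{i-1}]=N_i,$$
with normalized uniformizers, and a point $y\in X(L_{n+1})$ with $x_i(y)\in L_i$ for $i\le n$. Our main result (Theorem \ref{main}) is that
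\begin{equation}\label{new}
\chi_{top}(S(X[\bN]))=\Tr(\varphi\,|\,H(\overline X))
\end{equation}
as soon as all the $N_i$ are large. By additivity this covers every smooth quasi-compact rigid variety. It also covers every generically smooth special formal scheme, once the generic fiber is replaced by a large quasi-compact open part (Theorem \ref{special}).

It follows that the trace vanishes if $X$ has no point of $p$-power degree (Corollary \ref{fixed}). This is the vanishing statement sought at the end of \cite[\S6]{Ni09}, under an intrinsic hypothesis. We do not know whether a single extension always suffices in place of the tower. Proposition \ref{compare} computes the one-step invariant on any resolution, and shows that it is the left hand side of \eqref{classical} when the resolution is tame.

The proof follows the pattern of Grothendieck's proof of the trace formula over finite fields \cite[Rapport]{SGA}: we fiber in curves. Integration over Eisenstein polynomials goes back to Serre \cite{Se}, and our one-step spaces are analogues of the contact loci of Denef and Loeser \cite{DL}.

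The paper is organized as follows. In Section \ref{sec-int} we set up an integration theory that repairs the failure of Fubini's theorem for the Euler characteristic in characteristic $p$. It rests on a theorem of Deligne \cite{Il}, and is close in spirit to the study of sheaves with the same wild ramification in \cite{Vi,SY,Ka}. Section \ref{sec-eis} constructs the spaces $X[\bN]$. Section \ref{sec-wild} contains the main geometric step: a cover of the line contributes nothing over a node of large multiplicity, with a bound that is uniform in families. We deduce the formula for curves in Section \ref{sec-curves}, and the general case in Section \ref{sec-trace}.

\subsection*{Notation and conventions}
Rigid varieties are separated, and $\B^n$ is the closed unit polydisc. For special and $stft$ formal schemes, tubes $]Z[$ and Serre invariants we follow \cite{Ni09}. We write $G_F$ for the absolute Galois group of a field $F$, and $P_L\subset G_L$ for the wild inertia group of a complete discretely valued field $L$. If $d$ is prime to $p$, then $L(d)=L(\pi^{1/d})$. A finite extension of $L$ is \emph{purely wild} if it is totally ramified and its degree is a power of $p$, possibly $1$. Traces on graded spaces are alternating. The case of a perfect residue field reduces to ours by unramified base change.

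For a smooth quasi-compact rigid variety $Y$, we denote by $H_c(Y)$ its geometric $\Q_\ell$-cohomology with compact supports, in the sense of Huber. It is finite dimensional and satisfies Poincar\'e duality \cite[6.2.2, 7.5.5]{Hu}. If $Y$ is the generic fiber of the completion of a scheme $\mathcal Y$, then $H_c(Y)=H_c(\mathcal Y_s,R\Psi)$ \cite[5.7.6]{Hu}. The geometric cohomology of the tube of a closed subset $Z\subset\mathcal Y_s$ is $H(Z,R\Psi)$ \cite[\S3]{Be96}.

\section{Integration over test fields}\label{sec-int}
\subsection{Negligible classes}
Let $Z$ be a separated scheme of finite type over an extension of $k$. We denote by $\cR(Z)$ the Grothendieck ring of constructible $\overline\F_\ell$-sheaves on $Z$, tensored with $\overline\Q_\ell$. For a field $F$, Brauer characters identify $\cR(F)$ with the ring of locally constant class functions on the $\ell$-regular elements of $G_F$.

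If $B$ is of finite type over $k$, we call $a\in\cR(B)$ \emph{negligible} if $\chi_c(B,ab)=0$ for all $b\in\cR(B)$. In general, a class in $\cR(Z)$ is negligible if it is the pull-back of such a class along a $k$-morphism $Z\to B$.

\begin{lemma}\label{negl}
The negligible classes form an ideal, stable under $f^*$ and $f_!$. A class is negligible if and only if it is so at every point of $Z$. A class in $\cR(F)$ that vanishes on all pro-$p$ elements of $G_F$ is negligible.
\end{lemma}
\begin{proof}
The first two assertions follow from the projection formula, spreading out and Noetherian induction. The third is Deligne's theorem \cite{Il}, whose proof we recall. Spread $a$ out to a virtual local system on $B$ whose character vanishes on $p$-elements. On a stratum $B'$ where $a$ and $b$ are trivialized by a $G$-torsor $\widetilde B'$, we have
$$\chi_c(B',ab)=|G|^{-1}\textstyle\sum_{h}\Tr(h\,|\,H_c(\widetilde B'))\,a(h)b(h),$$
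where $h$ runs through the $\ell$-regular elements. Since $G$ acts freely, the trace vanishes unless $h$ is a $p$-element. Thus every term is zero.
\end{proof}

We call a pro-$p$ element $h\in G_F$ \emph{essential} if every negligible class vanishes at $h$. An ideal of locally constant functions on a profinite set is determined by its zero set. Hence, by Lemma \ref{negl}, a class is negligible if and only if it vanishes on the compact set of essential elements.

\begin{definition}
A test field is a perfect extension $\kappa$ of $k$ with $G_\kappa\cong\Z_p$, together with an essential topological generator $g$ of $G_\kappa$. Extensions of test fields are required to respect the generators.
\end{definition}

The union of an increasing sequence of test fields is a test field.

\begin{lemma}\label{exist}
If $F$ is perfect and $h\in G_F$ is essential and non-trivial, then the fixed field $F^h$, with the generator $h$, is a test field. Test fields exist.
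\end{lemma}
\begin{proof}
The group $G_F$ is torsion free, so $G_{F^h}\cong\Z_p$. A negligible class over $F^h$ comes from a negligible class over a finite extension $F_1$ of $F$. If it is non-zero at $h$, then the characteristic function of some neighborhood of $h$ is negligible over $F_1$. Its induction to $F$ is negligible and positive at $h$, a contradiction.

A non-trivial Artin--Schreier sheaf $\mathcal L$ on $\A^1_k$ satisfies $\chi_c(U,\mathcal L)\ne\chi_c(U)$ for every dense open $U$. So $[\mathcal L]-1$ is not negligible at the generic point, and there is a non-trivial essential element.
\end{proof}

Let $f:Z\to\mathrm{Spec}\,\kappa$ be a variety over a test field. A \emph{test point} of $Z$ is a point with values in a test field extending $\kappa$. A class $a\in\cR(Z)$ defines a function $z\mapsto(z^*a)(g)$ on test points. We call such functions \emph{constructible}, and we put $\int_Za=(f_!a)(g)$.

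\begin{prop}\label{fubini}
The integral $\int_Z a$ only depends on the function defined by $a$.
\end{prop}
\begin{proof}
Suppose that this function is zero. Let $F$ be the perfect closure of the residue field at a point of $Z$. By Lemma \ref{exist}, $a$ vanishes on the essential elements of $G_F$ that map to $g$. By compactness, it vanishes on those that map into some compact open neighborhood $U$ of $g$. Then $\mathbf 1_Ua$ is negligible at this point. By Noetherian induction a single $U$ works at all points. So $\mathbf 1_Uf_!a=f_!(\mathbf 1_Ua)$ is negligible, and vanishes at $g$.
\end{proof}

By proper base change, integration along the fibers of a morphism preserves constructibility, and Fubini's theorem holds. We put $\#Z=\int_Z1$; this is the trace of $g$ on $H_c(Z_{\overline\kappa},\Q_\ell)$. We have $\#\A^1=1$ and $\#\mathbb G_m=0$, and $\#Z=\chi_{top}(Z)$ if $Z$ is defined over $k$. All of this is insensitive to universal homeomorphisms.

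\subsection{Serre invariants}
For a complete discretely valued field $L$ with perfect residue field, and a perfect extension $\kappa$ of that residue field, let $L_\kappa$ be the corresponding complete extension of ramification index one. We fix a test field $\kappa_0$ and put $K_0=K_{\kappa_0}$. An \emph{admissible field} is a purely wild extension $L$ of some $K_\kappa$, with $\kappa$ a test field extending $\kappa_0$, together with a uniformizer $\pi_L$.

The group $G_L/P_L\cong\widehat\Z$ is generated by the element $\sigma$ that acts as $\varphi$ on $K^t$ and as $g$ on the residue field. For a graded $\ell$-adic representation $V$ of $G_L$, we put
$$t_L(V)=\Tr(\sigma\,|\,V^{P_L}).$$
This is the average of $\Tr(\tau\,|\,V)$ over the lifts $\tau\in G_L$ of $\sigma$. If $S$ is a finite $L$-scheme, we write $t_L(S)$ for the value on the permutation representation on its geometric points. It is the number of points of $S$ with purely wild residue field.

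For a smooth quasi-compact rigid $L$-variety $W$ with weak N\'eron model $\mU$, we put $s(W)=\#\mU_s$. By \cite[\S4]{LS}, this is independent of $\mU$, satisfies inclusion--exclusion for finite covers by quasi-compact opens, and is unchanged if $W$ is replaced by a quasi-compact open with the same unramified points.

Teichm\"uller expansion identifies $(\OO_L/\pi_L^j)^M$ with a perfect affine space. A function on the sets $\OO_{L_\kappa}^M$, with $\kappa$ a variable test field, is called constructible if it comes from a constructible function on this space for some $j$. Its integral does not depend on $j$, and a product of balls has measure $1$. If $L'/L$ is purely wild, then integration over $\OO_{L'}$ agrees with integration over $\OO_L^{[L':L]}$, since the two systems of digits are related by a triangular change of variables.

\begin{lemma}\label{push}
Let $\Phi:W\to\B^M_L$ be smooth, with $W$ quasi-compact. Then $a\mapsto s(W_a)$ is constructible, and its integral is $s(W)$.
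\end{lemma}
\begin{proof}
Locally $\Phi$ factors through an \'etale map to $\B^M\times\B^{M'}$. By inclusion--exclusion and Fubini's theorem, we may assume that $\Phi$ is \'etale. It extends to a weak N\'eron model $\mU$, on which its Jacobian determinant divides some $\pi_L^e$.

Take $j>2e$ and $a\in\OO_{L_\kappa}^M$, and put $\OO=\OO_{L_{\overline\kappa}}$. By Hensel's lemma, a point of $\mU(\OO/\pi_L^j)$ over $a$ is congruent modulo $\pi_L^{j-e}$ to a unique $u\in\mU(\OO)$ with $\Phi(u)=a$. The points belonging to a given $u$ form the kernel of $d\Phi(u)$ modulo $\pi_L^j$, which is a perfect affine space. So the fiber over $a$ of the $j$-th Greenberg transform of $\Phi$ is a disjoint union of affine spaces, permuted by $g$ in the same way as the points $u$. Its value under $\#$ is therefore $|W_a(L_\kappa)|=s(W_a)$. The Greenberg scheme of $\mU$ is an iterated affine bundle over $\mU_s$, and Fubini's theorem concludes the proof.
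\end{proof}

\section{Points over Eisenstein extensions}\label{sec-eis}
From now on, $N$ and the entries of $\bN$ are powers of $p$. For a ring $C$ with a distinguished element $\varpi$, and for $b\in C^N$, we put
$$C_b=C[T]/\big(T^N-\varpi(1+\varpi b_0+b_1T+\dots+b_{N-1}T^{N-1})\big),$$
with distinguished element $T$. For $(C,\varpi)=(\OO_L,\pi_L)$, this is the valuation ring of a purely wild extension $L_b$ of degree $N$. Every purely wild extension of degree $N$, with a uniformizer $T$ such that $T^N/\pi_L$ has residue $1$, arises from a unique $b$.

For a special formal $\OO_L$-scheme $\X$, let $\X\langle N\rangle$ be the special formal scheme whose $C$-points are the pairs $(b,y)$ with $b\in C^N$ and $y\in\X(C_b)$. It is a Weil restriction along a finite free homeomorphism; one obtains equations by expanding coordinates in the basis $T^j$. If $\X$ is generically smooth, then so is $\X\langle N\rangle$, by the infinitesimal criterion.

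\begin{definition}\label{tower}
Let $\X$ be $stft$ over $\OO_L$, and let $x_1,\dots,x_n\in\OO(\X)$ define an \'etale morphism $X=\X_\eta\to\B^n$. For $\bN=(N_1,\dots,N_{n+1})$, a $C$-point of $\X[\bN]$ consists of a tower $C=C_0\subset\dots\subset C_{n+1}$, where $C_i=(C_{i-1})_{b_i}$ with $b_i\in C_{i-1}^{N_i}$, and a point $y\in\X(C_{n+1})$ with $x_i(y)\in C_i$ for $i\le n$. We denote the generic fiber of $\X[\bN]$ by $X[\bN]$.
\end{definition}

The data $(b_1,x_1,\dots,b_n,x_n,b_{n+1})$ are parametrized by a formal affine space. Over this space, $\X[\bN]$ is again a Weil restriction, so it is $stft$. By the infinitesimal criterion, $X[\bN]$ is \'etale over the corresponding polydisc. By Lemma \ref{push}, $s(X[\bN])$ does not depend on the model $\X$.

\begin{lemma}\label{param}
Let $\OO$ be a complete regular local $\OO_L$-algebra with the same residue field as $L$, and with regular parameters $y,z_1,\dots,z_n$. Suppose that $\pi_L=uy^m$, where $u$ has residue $1$ and $m\,|\,N$, and that $\X=\Spf\OO$ is generically smooth. Put $\OO_M=\OO/(z)$. Then there is an open immersion
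$$\B^N\times\B^{nN}\to\X\langle N\rangle_\eta$$
whose image contains all unramified points, with the following properties. At the image of $(\beta,a)$, we have $z_i=a_{i1}T+\dots+a_{iN}T^N$. If we view $\beta$ as an element of $\OO_M^{N/m}$, then the image of $(\beta,0)$ is the point $\OO\to\OO_M\to\OO_{M_\beta}$.
\end{lemma}
\begin{proof}
Put $N'=N/m$. Let $\beta_0,\dots,\beta_{N'-1}$ be polynomials in $y$ of degree $<m$ with indeterminate coefficients, and put $C=\OO_L\{\beta,a\}$. Let $\mathcal A$ be the quotient of $(\OO\widehat\otimes C)[[T]]$ by the relations
$$z_i=\textstyle\sum_ja_{ij}T^j,\qquad T^{N'}=y(1+y\beta_0+\beta_1T+\dots+\beta_{N'-1}T^{N'-1}).$$
Solving for $y$ and $z$ gives $\mathcal A=C[[T]]/(\pi_L-T^N\eta)$, with $\eta\equiv1$ modulo $(\pi_L,T)$. So $\mathcal A$ is free of rank $N$, and any elements of the form $T^j\cdot(\text{unit})$, for $j=1,\dots,N$, form a $C$-basis of $T\mathcal A$.

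Applied to $T,\dots,T^{N-1},\pi_L$, this shows that $\mathcal A=C_b$ for a unique $b$, which defines our morphism. Applied to $T,\dots,T^N$, and to the monomials that multiply the coefficients of $\beta$ inside the parentheses, it shows that $a$ and $\beta$ are determined by their image. A monomorphism between smooth rigid varieties of the same dimension is an open immersion.

At an unramified point of $\X\langle N\rangle_\eta$, the element $y/T^{N'}$ has residue $1$, because $m$ is a power of $p$. Expanding in the same bases produces $a$ and $\beta$.
\end{proof}

\begin{cor}\label{zero}
If $S$ is finite \'etale over $L$ of degree at most $N$, then $\int_b|S(L_b)|=t_L(S)$.
\end{cor}
\begin{proof}
We may assume that $S=\mathrm{Spec}\,M$ with $M$ a field. If $M$ is not purely wild, both sides are zero. Otherwise, apply Lemma \ref{push}, and Lemma \ref{param} with $n=0$.
\end{proof}

In the setting of Definition \ref{tower}, suppose that $N_{n+1}$ bounds the degrees of the fibers $X_x$ of $X\to\B^n$. By Lemma \ref{push} and Corollary \ref{zero}, the function $t_{L_n}(X_x)$ is constructible, and
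\begin{equation}\label{iterated}
s(X[\bN])=\int_{b_1,\,x_1\in\OO_{L_1}}\cdots\int_{b_n,\,x_n\in\OO_{L_n}}t_{L_n}(X_x),\qquad L_i=(L_{i-1})_{b_i}.
\end{equation}

\section{Wild covers of the line}\label{sec-wild}
\subsection{Good models}
In this subsection, $F$ is a complete discretely valued field with algebraically closed residue field of characteristic $p$. Curves are regular and projective, but need not be smooth or geometrically connected. We view them as Berkovich spaces. An $snc$ model is a regular model whose special fiber has strict normal crossings.

A \emph{vertex} $w$ of a curve is the valuation attached to a component of the special fiber of a regular model. Let $m(w)$ be the multiplicity of this component and $E_w$ its normalization. The points of $E_w$ are the \emph{directions} at $w$. Write $\pi_F=u\varpi^{m(w)}$, with $\varpi$ a uniformizer and $u$ a unit for $w$. For a direction $c$, put
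$$m(w,c)=\gcd(m(w),\mathrm{ord}_c\overline u).$$
On an $snc$ model, this is the greatest common divisor of the multiplicities of the components through $c$. We call $m(w)/m(w,c)$ the \emph{jump} at $c$.

Let $C\to\PP^1_F$ be finite and separable, with $C$ connected. An $snc$ model of $C$ is \emph{good} if $\mathrm{Aut}(C/\PP^1_F)$ acts on it without interchanging the two branches at any node. The next lemma is a variant of a bound of Artin and Winters \cite{AW}.

\begin{lemma}\label{bound}
Let $D$ be the reduced preimage of $\{0,1,\infty\}$, and put $\delta=\deg\omega_C+\deg D$. Then $C$ has a good model whose multiplicities are at most $12\delta$.
\end{lemma}
\begin{proof}
Note that $\delta>0$. By Lipman's theorem \cite{Li} and embedded resolution of curves, there is an equivariant regular model $\cC$ on which $\Delta=(\cC_s)_{red}+\overline D$ has normal crossings. For a component $E$ of $\cC_s$, of multiplicity $m_E$, put
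$$\nu(E)=(\omega_\cC+\Delta)\cdot E=2p_a(E)-2+(\Delta-E)\cdot E.$$
Then $\sum m_E\nu(E)=\delta$. Call $E$ \emph{principal} if $\nu(E)>0$. The other components are smooth rational curves that meet the rest of $\Delta$ in one or two points.

Two non-principal $(-1)$-curves cannot meet, since they would form the whole fiber. Contracting all such curves at once, and repeating, we may assume that the non-principal components have self-intersection at most $-2$. Multiplicities are then convex along chains of non-principal components, so the largest multiplicity occurs on a principal component.

Each component with $\nu=-1$ is the end of a chain, a \emph{tail}, attached to a principal component $E$. Its multiplicity is $m_E/r$ for an integer $r\ge2$. Thus
$$\delta=\sum_{E\text{ principal}}m_E\Big(2p_a(E)-2+b_E+\sum_{\text{tails}}(1-1/r)\Big),$$
where $b_E\ge1$ counts the points of $E\cap(\Delta-E)$ that are not on tails. The expression in parentheses is at least $1/6$, which gives $m_E\le6\delta$, with one exception. It is zero if $p_a(E)=0$, $b_E=1$, and there are exactly two tails, both with $r=2$.

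In the exceptional case, $m_E$ divides the multiplicity of the third neighbor of $E$, and hence all multiplicities along the chain that starts there. Since $\delta>0$, this chain leads to a principal component that is not exceptional. So $m_E\le6\delta$ in all cases. Blowing up the nodes of $(\cC_s)_{red}$ gives the required model.
\end{proof}

\begin{lemma}\label{remote}
Let $w$ be a vertex of $C$ that is not a component of a good model $\cC$.
\begin{enumerate}
\item We have $E_w\cong\PP^1$. There is a set of one or two directions, which we call special, outside which the jump is $1$. Each special direction is fixed by the stabilizer of $w$ in $\mathrm{Aut}(C/\PP^1_F)$.
\item Let $\Omega$ be a connected component of $C\setminus\{w\}$, with direction $c$, that contains no vertex of $\cC$. Then the cohomology of $\Omega$ over the tame closure is concentrated in degree zero. Its dimension is the prime-to-$p$ part of $m(w,c)$.
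\end{enumerate}
\end{lemma}
\begin{proof}
Blow up the successive centers of $w$ until $w$ appears. The special directions are the points where $E_w$ meets the rest of the special fiber. They correspond to the branches through the last center. These cannot be interchanged, because either this center lies on $\cC$, or one of the branches is the previous exceptional curve. This proves (1).

The set $\Omega$ is the tube of either a smooth point of the reduced special fiber, or a chain of rational curves whose free end has multiplicity $m(w,c)$. Let $d$ be the prime-to-$p$ part of $m(w,c)$. The tame nearby cycles are tame along the strata \cite[\S2]{Ni13}, and their stalks are recalled in the next subsection. It follows that the tame cohomology of $\Omega$ has Euler characteristic $d$. There is no $H^2$, as $\Omega$ is an increasing union of affinoid curves. Finally $\dim H^0\le d$, because $\Omega$ is connected and contains a point of degree $m(w,c)$.
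\end{proof}

\subsection{Nodes of large multiplicity}
Let $L$ be admissible, and let $f:C\to\PP^1_L$ be finite and separable, with $C$ regular. Let $F$ run through the fields $L(d)_\kappa$ with $\kappa$ algebraically closed.

\begin{definition}
We say that $f$ is $N$-bounded if the following holds for every $F$. Each connected cover of $\PP^1_F$ that is dominated by the Galois closure of a component of $C_F$ has a good model, all of whose components lie over vertices of $\PP^1_F$ of multiplicity at most $N$.
\end{definition}

For instance, a constant cover $\PP^1_S\to\PP^1_L$, with $S$ finite \'etale over $L$, is $N$-bounded for every $N$: use the projective line over the valuation ring of the constant field. For the rest of this section, we assume that $f$ is $N$-bounded.

\begin{lemma}\label{key}
Let $v$ be a vertex of $\PP^1_F$ with $m(v)>N$, and let $c_0\neq c_\infty$ be directions at $v$ whose jumps are divisible by $p$. Then every vertex of $C_F$ over $v$ has exactly one direction over $c_0$, and exactly one over $c_\infty$.
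\end{lemma}
\begin{proof}
We may replace $C_F$ by a Galois closure. Let $w$ lie over $v$, and let $w'$ be its image in the quotient by the inertia group of $w$. Then $E_w\to E_{w'}$ is purely inseparable, $w'$ is unramified over $v$, and $E_{w'}\to E_v$ is Galois, say with group $G$.

Apply Lemma \ref{remote}(1) to $w'$, and choose a special direction. By symmetry, we may assume that it does not lie over $c_0$. Since $G$ fixes it, $G$ acts on $E_{w'}\cong\PP^1$ by affine transformations, and the stabilizer of any other point has order prime to $p$. Thus $E_{w'}\to E_v$ is tamely ramified over $c_0$, and the directions over $c_0$ have jumps divisible by $p$. They are special, hence fixed by $G$, so there is only one. Now $G$ fixes two points, so its order is prime to $p$. The same argument then applies to $c_\infty$.
\end{proof}

\begin{lemma}\label{disc}
Let $v$ be a vertex of $\PP^1_F$, and let $B$ be a component of $\PP^1_F\setminus\{v\}$. Suppose that all vertices in $B\cup\{v\}$ have multiplicity $>N$. Then every component of $f^{-1}(B)$ is of the form considered in Lemma \ref{remote}(2).
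\end{lemma}
\begin{proof}
Such a component $\Omega$ contains no vertex of the good model, and neither does its boundary. So it is enough to show that $\Omega$ has only one boundary point, and for this we may pass to a Galois closure. The closure of $\Omega$ lies in the tube of a closed point of the good model, and this tube is a tree. The stabilizer of $\Omega$ preserves the tube and fixes each of its one or two ends. It therefore fixes the boundary point of $\Omega$ that is closest to a given end. But it permutes the boundary points transitively.
\end{proof}

Let $\cC$ be an $snc$ model of $C$ over $\OO_L$. For a test point $z$ of $\cC_s$, put $\epsilon(z)=1$ if $z$ lies on only one component and the multiplicity of that component is a power of $p$. Put $\epsilon(z)=0$ otherwise. Then, for every locally closed $Z\subset\cC_s$,
\begin{equation}\label{acampo}
t_L(H_c(Z,R\Psi))=\int_Z\epsilon.
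\end{equation}
Indeed, by \cite[I.3.3]{SGA7}, the stalk of the tame nearby cycles in degree zero is a transitive permutation representation of the tame inertia group. Its rank is the prime-to-$p$ part of the greatest common divisor of the multiplicities at $z$. At a node there is also a Tate twist of this representation in degree one, and there is nothing else. So the trace of $\sigma$ on the stalk is $\epsilon(z)$. Now decompose the cohomology sheaves under $\varphi$, reduce modulo $\ell$, and apply Proposition \ref{fubini}.

\begin{prop}\label{gap}
Let $\cP$ be obtained from $\PP^1_{\OO_L}$ by blowing up rational points of the special fiber. Let $c$ be a node of $\cP$ whose branches have multiplicities $m_1,m_2\le N<m_1+m_2$. If $\cC$ dominates $\cP$, and $Z$ is a connected component of the fiber of $\cC$ over $c$, then $\int_Z\epsilon=0$.
\end{prop}
\begin{proof}
All vertices in $]c[$ have multiplicity at least $m_1+m_2>N$. Let $\Sigma\subset\,]c[$ be the open segment of monomial valuations, and put $\Gamma=f^{-1}(\Sigma)\,\cap\,]Z[$. If $y$ is an equation for one branch at $c$, then $\Gamma$ is the locus in $]Z[$ where $|y|$ is not locally constant. So $\Gamma$ is a union of edges and vertices of the dual graph of $\cC$.

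By Lemma \ref{disc}, each component of $]Z[\,\setminus\,\Gamma$ is attached to $\Gamma$ at a single point. Thus $Z$ is the disjoint union of the nodes belonging to the edges of $\Gamma$, where $\epsilon=0$, and of a set $Z_w$ for each vertex $w$ of $\cC$ on $\Gamma$. Here $Z_w$ maps onto the complement $E_w^*$ of these nodes in $E_w$. The tube of its fiber over a direction $c'$ is the component of $]Z[\,\setminus\,\Gamma$ in that direction.

We show that $\int_{Z_w}\epsilon=0$. We may assume that $E_w$ is geometrically connected, as otherwise there are no test points. Put $v=f(w)$. All components that meet $Z_w$ in a point other than a node have multiplicity divisible by $m(v)$. So we may also assume that $m(v)$ is a power of $p$.

The two directions $c_0,c_\infty$ along $\Sigma$ have jump $m(v)/\gcd(m_1,m_2)$. This exceeds $1$, so it is divisible by $p$. By Lemmas \ref{remote} and \ref{key}, $E_w^*\cong\mathbb G_m$. By \eqref{acampo} and Lemma \ref{remote}(2), the integral of $\epsilon$ over the fiber at $c'$ is $1$ if $m(w,c')$ is a power of $p$, and $0$ otherwise. Since $\#\mathbb G_m=0$, it remains to show that the prime-to-$p$ part of $m(w,c')$ is constant on $E_w^*$.

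Let $d$ be the prime-to-$p$ part of $m(w)$, and write $\pi_L=u\varpi^{m(w)}$. Pass to an algebraically closed residue field and to $L(d)$. This does not change $E_v$, $m(v)$ or the jumps at $v$. The curves attached to the vertices over $w$ are the components of the Kummer cover of $E_w$ defined by $\overline u^{1/d}$. By Lemmas \ref{remote} and \ref{key}, each of them is rational, and totally ramified over the two points of $E_w\setminus E_w^*$. By the Riemann--Hurwitz formula, the cover is unramified over $E^*_w$. Hence $d$ divides $m(w,c')$ for all $c'\in E_w^*$.
\end{proof}

\section{The case of curves}\label{sec-curves}
Let $L$ be admissible. We consider the following data: an $N$-bounded cover $f:C\to\PP^1_L$, and rational functions $u_1,\dots,u_r$ on $C$, such that
$$Y=\{|f|\le1,\ |u_1|\le1,\dots,|u_r|\le1\}\subset C$$
is \'etale over $\B^1$. We assume that each vertex where some $u_i$ has non-constant reduction has multiplicity at most $N$.

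Let $\cP$ be a model obtained from $\PP^1_{\OO_L}$ by blowing up rational points over $\A^1$, all of whose components have multiplicity at most $N$. Choose an $snc$ model $\cC$ that dominates $\cP$ and on which the $u_i$ define morphisms to $\PP^1_{\OO_L}$. Let $U\subset\cC_s$ be the open subset whose tube is $Y$. For a test point $c$ of $\cP_s$ over $\A^1$, we put
$$I(c)=\int_{b,\ x\in\OO_{L_b},\ sp(x)=c}t_{L_b}(Y_x),\qquad A(c)=\int_{U_c}\epsilon,$$
where $L_b$ has degree $N$. By \eqref{acampo} and proper base change, $A(c)$ does not depend on $\cC$.

The point $sp(x)$ is determined by finitely many digits of $(b,x)$, through the leading coefficients of local parameters, so its graph is constructible. By Fubini's theorem, if we blow up $c$, then $I(c)$ and $A(c)$ are the integrals of $I$ and $A$ over the exceptional curve. Let $\mu(c)$ be the sum of the multiplicities of the components through $c$.

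We will need the following statement about extensions of a given degree:
\begin{equation}\label{avg}
\int_bt_{M_b}(S)=t_M(S)\quad\text{for all admissible $M$ and finite \'etale $M$-schemes $S$.}
\end{equation}
It is trivial in degree one.

\begin{lemma}\label{descent}
Suppose that \eqref{avg} holds in all $p$-power degrees at most $N/\mu(c)$. Then $I(c)=A(c)$.
\end{lemma}
\begin{proof}
First we treat two cases where both sides vanish. If $c$ is a smooth point of the reduced fiber and $\mu(c)$ is not a power of $p$, this is clear. If $c$ is a node with $\mu(c)>N$, then no $L_b$-point specializes to $c$, so $I(c)=0$. The $u_i$ are constant on each connected component of the fiber $\cC_c$, so $U_c$ is a union of such components. Thus $A(c)=0$ by Proposition \ref{gap}.

Now suppose that $I(c)\neq A(c)$. Then $\mu(c)\le N$, and we can blow up $c$. After an extension of test fields, we find a point of the exceptional curve where $I\ne A$. Repeating this gives an infinite sequence of infinitely near points $c_j$ with $I(c_j)\neq A(c_j)$. Passing to the union of the test fields, we may assume that they are all rational.

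The numbers $\mu(c_j)$ are bounded by $N$ and do not decrease, and they increase whenever the new point is a node. Dropping finitely many terms, we may assume that $c_0,c_1,\dots$ are smooth points, on components of the same multiplicity $m\,|\,N$. They are then the infinitely near points of a transversal formal curve $z=0$ in $\widehat\OO_{\cP,c_0}$. This curve defines a point $x_0\in\B^1$, with purely wild residue field $M$ of degree $m$. We will show that $A(c_j)$ and $I(c_j)$ both equal $t_M(Y_{x_0})$ for large $j$, which is a contradiction.

The tubes $]c_j[$ shrink to $x_0$. For large $j$, the part of $Y$ over $]c_j[$ is finite \'etale over $]c_j[$. Geometrically it is a disjoint union of open discs, one around each geometric point of $Y_{x_0}$. So $U_{c_j}$ is proper, and $A(c_j)=t_L(Y_{x_0})=t_M(Y_{x_0})$ by \eqref{acampo}.

Next, apply Lemma \ref{param} to $\widehat\OO_{\cP,c_0}$. For $N'$ large, $t_{L_b}(Y_x)$ is the Serre invariant of the fiber of $Y[N,N']$ over $(b,x)$. Let $W$ be the pull-back of $Y[N,N']$ to the polydisc with coordinates $(\beta,a)$. The condition $sp(x)=c_j$ says that $z$ has valuation $>jN/m$ in $L_b$. It confines $a$ to a product of balls around $0$, which shrinks as $j$ grows.

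By Lemma \ref{push}, $I(c_j)$ is the Serre invariant of the corresponding part of $W$. By the same lemma, it is the integral of $s(W_a)$ over this product of balls, and $s(W_a)$ depends on only finitely many digits of $a$. Hence, for large $j$,
$$I(c_j)=s(W_0)=\int_\beta t_{M_\beta}(Y_{x_0})=t_M(Y_{x_0}),$$
by \eqref{avg} in degree $N/m$.
\end{proof}

\begin{lemma}\label{average}
Statement \eqref{avg} holds in every degree $N$.
\end{lemma}
\begin{proof}
Put $L=M$, and take the constant cover, with $Y=\B^1\times S$. Blow up the origin, and then successive nodes, until the vertex $|x|=|\pi_L|^{1/N}$ appears. It has multiplicity $N$, and all other multiplicities are at most $N$. Let $c$ be the point of this component where $x^N/\pi_L=1$. Then $\mu(c)=N$, so Lemma \ref{descent} applies and gives $I(c)=A(c)$.

The tube $]c[$ is geometrically an open disc, so $A(c)=t_L(S)$. The condition $sp(x)=c$ means that $x\in T+T^2\OO_{L_b}$, which is a ball. Thus $I(c)=\int_bt_{L_b}(S)$.
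\end{proof}

We say that $Y\to\B^1_L$ has \emph{complexity at most $q$} if $Y$ is defined in $\B^{1+r}$ by $r\le q$ polynomials $F_i(x,u_1,\dots,u_r)$ of degree at most $q$, and $\det(\partial F/\partial u)$ is invertible on $Y$.

\begin{theorem}\label{curves}
For every $q$ there is an integer $N(q)$ with the following property. If $L$ is admissible, $Y\to\B^1_L$ has complexity at most $q$, and $N\ge N(q)$, then
$$\int_{b,\ x\in\OO_{L_b}}t_{L_b}(Y_x)=t_L(H_c(Y)).$$
\end{theorem}
\begin{proof}
Let $\mathcal Y$ be the algebraic curve given by $F=0$ and $\det(\partial F/\partial u)\neq0$, and let $C$ be its regular compactification. Over any extension of $L$, the Galois closure $\widetilde C$ of a component of $C$ is birational to a component of a fiber power of $\mathcal Y$ over $\A^1$, with at most $q^q$ factors. By B\'ezout's theorem, the degree of this component is bounded by an integer $e$ that depends only on $q$.

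Projecting birationally to the plane, we see that the invariant $\delta$ of Lemma \ref{bound} is at most $e^2$ for $\widetilde C$. By the Riemann--Hurwitz formula, the same bound holds for its quotients. So $C\to\PP^1_L$ is $N$-bounded for $N\ge12e^2$. A vertex where $u_i$ has non-constant reduction has multiplicity at most $\deg u_i\le e$.

Take $N(q)=12e^2$ and $\cP=\PP^1_{\OO_L}$. By Lemmas \ref{descent} and \ref{average}, we have $I=A$ on $\A^1$. Integrate this equality and apply \eqref{acampo}.
\end{proof}

\section{The trace formula}\label{sec-trace}
\subsection{Quasi-compact varieties}
\begin{lemma}\label{devissage}
Let $Y\to\B^n$ be an \'etale morphism over $K_0$, with $Y$ affinoid and $n\ge1$. Let $\rho:Y\to B=\B^{n-1}$ be the projection to the first $n-1$ coordinates. For every large $\nu$, there are finitely many \'etale morphisms $Y_j\to B$, with $Y_j$ quasi-compact, and constants $c_j\in\Q_\ell$, such that:
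\begin{enumerate}
\item $t_L(H_c(Y_x))=\sum_jc_j\,t_L(Y_{j,x})$ for all admissible $L$ and all $x\in B(L)$;
\item $t_{K_0}(H_c(Y))\equiv\sum_jc_j\,t_{K_0}(H_c(Y_j))$ modulo $\ell^\nu\Z_\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work with adic spaces, and put $\Lambda=\Z/\ell^\nu$. Since $\rho$ is smooth, separated and quasi-compact, $R\rho_!\Lambda$ has constructible cohomology \cite[6.2.2]{Hu} and commutes with base change \cite[5.4.6]{Hu}. In particular, taking $\nu=1$, the dimension of $H_c(Y_x)$ is bounded.

Let $\tau\in G_L$ lift $\sigma$. Its eigenvalues on $H_c(Y_x)$ are roots of unity. Indeed, inertia acts quasi-unipotently by semi-stable reduction, and its image has finite index because $G_L$ modulo inertia is a pro-$p$ group. So $\Tr(\tau\,|\,H_c(Y_x))$ takes only finitely many values in $\Z_\ell$ as $(L,x,\tau)$ varies. For large $\nu$, we can choose a set-theoretic section $\theta:\Lambda\to\Z_\ell$ whose image contains these values.

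The complex $R\rho_!\Lambda$ has finite Tor-dimension. As in \cite[Rapport, \S4]{SGA}, it is represented by a bounded complex of flat constructible sheaves $\mathcal F^i$. Partition $B$ into finitely many sets $S=U\setminus V$, with $V\subset U$ quasi-compact open, on which the $\mathcal F^i$ are locally constant. For each $S$, choose an \'etale affinoid $B_1\to B$ that covers $S$ and trivializes the $\mathcal F^i$ over $S$.

The space $B_r$ of $r$-tuples of distinct points in the fibers of $B_1\to B$ is an \'etale affinoid with a free action of the symmetric group. Its image in $B$ is quasi-compact and open. After refining the partition, we may assume that some $B_r$ restricts to a torsor over $S$. The descent data of the $\mathcal F^i$ are locally constant functions on this torsor. Refining again, we find a quasi-compact open $\widetilde B\subset B_r$, stable under a subgroup $G$, such that $\widetilde S=\widetilde B|_S$ is a $G$-torsor and $\mathcal F^i|_S$ is associated with a $\Lambda[G]$-module $M^i$ that is free over $\Lambda$.

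For $h\in G$, twist $\widetilde B$ by the homomorphism $G_{K_0}\to\widehat\Z\to G$ that sends $\sigma$ to $h^{-1}$. Let $\widetilde B^h$ and $\widetilde S^h$ be the resulting spaces. The complex $R\Gamma_c(\widetilde S,\Lambda)$ is perfect over $\Lambda[G]$, for every $\nu$. So the projection formula and the formalism of non-commutative traces \cite[Rapport, \S\S4--6]{SGA} give, for each lift $\tau$ of $\sigma$,
\begin{equation}\label{nc}
\Tr(\tau\,|\,R\Gamma_c(S,\mathcal F^\bullet))=\sum_{h}\frac{\Tr(\tau\,|\,H_c(\widetilde S^h))}{|Z_G(h)|}\,\Tr(h\,|\,M^\bullet).
\end{equation}
Here $h$ runs through the conjugacy classes of $G$, and each fraction lies in $\Z_\ell$. The same formula holds with $S$ replaced by a point $x\in S(L)$. In that case one of the fractions is $1$ and the others are $0$.

As the $Y_j$, take the spaces $\widetilde B^h|_U$ and $\widetilde B^h|_V$ for all $S$ and $h$, with respective coefficients
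$$\pm\,\theta(\Tr(h\,|\,M^\bullet))/|Z_G(h)|.$$
By \eqref{nc} and the choice of $\theta$, assertion (1) holds with $t_L$ replaced by the trace of any lift $\tau$. The same is true of (2), by \eqref{nc} and additivity over the strata. Finally, average over $\tau$. This preserves congruences, since wild inertia is a pro-$p$ group.
\end{proof}

\begin{theorem}[Trace formula]\label{main}
Let $X$ be a quasi-compact rigid $K$-variety with an \'etale morphism to $\B^n$. There is an integer $N_0$ such that
$$\chi_{top}(S(X[\bN]))=\Tr(\varphi\,|\,H(\overline X))$$
whenever $N_1,\dots,N_{n+1}$ are powers of $p$ that are at least $N_0$.
\end{theorem}
\begin{proof}
We first prove the following by induction on $n$: for every quasi-compact $Y$ that is \'etale over $\B^n_{K_0}$,
\begin{equation}\label{claim}
s(Y[\bN])=t_{K_0}(H_c(Y))
\end{equation}
when all the $N_i$ are large. The case $n=0$ is Corollary \ref{zero}.

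Let $n\ge1$. By inclusion--exclusion, we may assume that $Y$ is affinoid. By \cite[1.7.1]{Hu}, it is then defined in some $\B^{n+r}$ by $r$ polynomials $F_i(x,u)$, with $\det(\partial F/\partial u)$ invertible. So the fibers of $Y\to\B^{n-1}$, over all admissible fields, have bounded complexity. By Theorem \ref{curves}, if $N_n$ is large, then the innermost integral in \eqref{iterated} equals
$$t_{L_{n-1}}\big(H_c(Y_{x_1,\dots,x_{n-1}})\big)$$
for all values of the other variables.

Fix a large $\nu$, and take $Y_j$ and $c_j$ as in Lemma \ref{devissage}. By part (1) of that lemma, by \eqref{iterated} for the $Y_j$, and by the induction hypothesis,
$$s(Y[\bN])=\sum_jc_j\,t_{K_0}(H_c(Y_j))$$
when all the $N_i$ are large. In particular, $s(Y[\bN])$ is eventually constant. By part (2), this constant is congruent to $t_{K_0}(H_c(Y))$ modulo $\ell^\nu$. As $\nu$ is arbitrary, \eqref{claim} follows.

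Now take $Y=X\times_KK_0$. Then \eqref{claim} says that $\chi_{top}(S(X[\bN]))$ is eventually equal to the trace of $\varphi$ on $H_c(X)^{P_K}$. The same holds for the generator $\varphi^{-1}$. By Poincar\'e duality, the trace of $\varphi^{-1}$ on this space is $\Tr(\varphi\,|\,H(\overline X))$.
\end{proof}

Any smooth quasi-compact $X$ has an \emph{atlas}, by which we mean a finite cover by quasi-compact opens $U_1,\dots,U_m$, each with an \'etale map to a unit polydisc. We give $U_J=\bigcap_{j\in J}U_j$ the coordinates of $U_{\min J}$, and we put
$$s_N(X)=\sum_{\emptyset\ne J}(-1)^{|J|-1}\chi_{top}\big(S(U_J[N,\dots,N])\big).$$
The trace is additive, by the Mayer--Vietoris sequence, so we obtain the following result.

\begin{cor}\label{qc}
For every smooth quasi-compact rigid $K$-variety $X$, and every atlas, we have $s_N(X)=\Tr(\varphi\,|\,H(\overline X))$ for all large $N$.
\end{cor}

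\subsection{Special formal schemes}
Let $\X$ be a generically smooth special formal $R$-scheme, with generic fiber $X$ and largest ideal of definition $\mathcal J$. Then $X$ is the increasing union of the quasi-compact opens $X^{(e)}$ on which $|f|\le|\pi|^{1/e}$ for all local sections $f$ of $\mathcal J$ \cite[\S2.3]{Ni09}.

\begin{lemma}\label{stable}
The restriction map $H(\overline X)\to H(\overline{X^{(e)}})$ is an isomorphism for large $e$.
\end{lemma}
\begin{proof}
It is enough to show that $X^{(e)}\subset X^{(e')}$ induces an isomorphism on geometric cohomology with coefficients in $\F_\ell$, whenever $e'>e\gg0$. After an admissible blow-up, we may assume that $\mathcal J$ is invertible.

We use the following results of Berkovich \cite[\S\S1--2]{Be15}. The formal scheme $\X$ has a hypercovering, by morphisms of finite type, which is a compact hypercovering on generic fibers. Its terms are finite disjoint unions of completions $\mY=\widehat{\mathcal Y}_{/\mathcal Z}$, where $\mathcal Y$ is strictly semi-stable over a finite extension of $R$ and $\mathcal Z$ is a union of components of $\mathcal Y_s$. Compact hypercoverings are universally of cohomological descent. Only finitely many terms matter in degrees at most $2\dim X$, so it suffices to treat one $\mY$.

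Let $\pi'$ be a uniformizer of the base ring of $\mathcal Y$, and normalize the valuation by $v(\pi)=1$. A local generator $u$ of $\mathcal J\OO_\mY$ is a unit times a monomial in the equations of the components of $\mathcal Z$. By duality, we must show that the locus $\varepsilon'\le v(u)<\varepsilon$ has no cohomology with compact supports, for rational numbers $0<\varepsilon'<\varepsilon<v(\pi')$.

Extend the base, and blow up $(u,a)$ and $(u,a')$, where $v(a)=\varepsilon$ and $v(a')=\varepsilon'$. The cohomology in question is that of the nearby cycles on a locally closed subset of the new special fiber, so we can check its vanishing on the fiber over each closed point $z\in\mathcal Z$. This fiber is the difference of two proper sets, whose tubes are
$$]z[\,\cap\,\{v(u)<\varepsilon\}\qquad\text{and}\qquad]z[\,\cap\,\{v(u)<\varepsilon'\}.$$
If all components through $z$ belong to $\mathcal Z$, then both tubes are empty. Otherwise, each is the product of an open polydisc and the preimage, in a torus, of a non-empty open convex polyhedron. Both then have the cohomology of this torus. In either case the restriction map between them is an isomorphism on cohomology, as required.
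\end{proof}

\begin{theorem}\label{special}
Let $\X$ be any generically smooth special formal $R$-scheme, with generic fiber $X$, and let $d$ be prime to $p$. For all large $e$, and every atlas of $X^{(e)}\times_KK(d)$, we have
$$s_N\big(X^{(e)}\times_KK(d)\big)=\Tr(\varphi^d\,|\,H(\overline X))$$
for all large $N$. In particular, this trace is an integer that does not depend on $\ell$.
\end{theorem}
\begin{proof}
Combine Lemma \ref{stable} with Corollary \ref{qc} over $K(d)$.
\end{proof}

\begin{cor}\label{fixed}
Let $X$ be as in Theorem \ref{special}, and let $U\subset X$ be a quasi-compact open that contains all points of $p$-power degree. Then $\varphi$ has the same trace on $H(\overline X)$ and on $H(\overline U)$. In particular, \eqref{classical} holds for $X$ if some model of $U$ has a tame resolution. If $X$ has no point of $p$-power degree, then $\Tr(\varphi\,|\,H(\overline X))=0$.
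\end{cor}
\begin{proof}
Take $e$ large, so that $U\subset X^{(e)}$. Choose an atlas of $X^{(e)}$, and restrict it to $U$. The spaces $U_J[\bN]$ and $(U_J\cap U)[\bN]$ have the same $K$-points, and hence the same Serre invariant. Now apply Theorem \ref{special} and Corollary \ref{qc}. For the second assertion, note that $S(X)=S(U)$. For the last one, take $U=\emptyset$.
\end{proof}

\subsection{Comparison with a resolution}
We use the notation $\mathfrak E_i$ and $E_i^o$ of \cite[\S2.5]{Ni09}.

\begin{prop}\label{compare}
Let $\X$ be a generically smooth special formal $R$-scheme with a resolution, not necessarily tame, whose special fiber is $\sum_im_i\mathfrak E_i$. Then
$$\chi_{top}(S(\X\langle N\rangle))=\sum_{m_i|N}\chi_{top}(E_i^o).$$
If the resolution is tame, this equals $\chi_{top}(S(\X))$ for every power $N$ of $p$.
\end{prop}
\begin{proof}
The left hand side is unchanged when we pass to the resolution, and when we blow up strata of the special fiber. The latter operation preserves the right hand side too, since each new $E^o_i$ is a torus bundle. By \cite[2.38]{Ni09}, we may therefore assume that $N$ is not a positive integral combination of the multiplicities at any point that lies on several components.

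Then every point with values in an Eisenstein extension of degree $N$ specializes to some $E_i^o$ with $m_i\,|\,N$. By Lemma \ref{param}, the fiber of a weak N\'eron model of $\X\langle N\rangle$ over any test point of such an $E_i^o$ has value $1$ under $\#$. Fubini's theorem gives the formula. In the tame case, only the components with $m_i=1$ occur.
\end{proof}

\begin{remark}
Suppose that $\X$ is the completion of a proper $snc$ model. The A'Campo formula of \cite{Ni13} expresses the trace of $\varphi$ as the sum of $\chi_{top}(E_i^o)$ over those $i$ for which $m_i$ is a power of $p$. By Proposition \ref{compare}, the trace then equals $\chi_{top}(S(\X\langle N\rangle))$ for large $N$, so a single extension suffices. We have not been able to prove this one-step formula without resolution. The tower in Theorem \ref{main} is what allows us to integrate one coordinate at a time. The lower bound on the degrees cannot be dropped from either formula, as the spectrum of a separable extension of degree $p^r$ shows.
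\end{remark}

\end{document}
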